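\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{A Single-Time Proof of Optimality for Reflow with Minibatch Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reflow straightens a flow-based generative model by retraining it on the coupling which it generates. Chambolle and Hertrich showed that inserting minibatch optimal transport with batch size $N$ forces all limit points to be $N$-cyclically monotone. They also showed that such a coupling is optimal if its velocity is a limit of gradients and one intermediate density has a locally integrable reciprocal. We give short, self-contained proofs of both theorems. For the second, we parametrize the coupling by its position at one fixed time, after which optimality follows from the chain rule and the Fenchel--Young inequality. The argument needs no bounds on the marginals and allows the integrability to fail on a closed null set. An example shows that full support cannot be replaced by connected support.
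\end{abstract}

\section{Introduction}

A flow-based generative model moves samples of a latent measure $\mu_0$ to samples of a target measure $\mu_1$ along a learned vector field. Rectified flows \cite{L2022,LCL2023}, also known as flow matching \cite{LCBNL2023} and stochastic interpolants \cite{AV2023}, obtain this field by regression. Let $\mu_0,\mu_1$ be probability measures on $\R^d$ with finite second moments, and let $\Gamma(\mu_0,\mu_1)$ be the set of their couplings. For $\gamma\in\Gamma(\mu_0,\mu_1)$ we write
\[
e_t(x,y)=(1-t)x+ty,\qquad \mu_t=(e_t)_\#\gamma,\qquad C(\gamma)=\int\|x-y\|^2\dd\gamma,
\]
and we call $\gamma$ optimal if it minimizes $C$. The velocity of $\gamma$ is the minimizer of
\begin{equation}\label{eq:loss}
\mathcal L(w|\gamma)=\int_0^1\!\int\|w_t(e_t(x,y))-(y-x)\|^2\dd\gamma(x,y)\dd t.
\end{equation}
Reflow replaces $\gamma$ by the coupling which this velocity generates, and then repeats.

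Two modifications have been proposed to steer the iteration towards optimal transport (OT). Liu \cite{L2022} admits only gradient fields in \eqref{eq:loss}. Fixed points are then optimal under assumptions of smoothness, rectifiability and full support, but not in general \cite{HCD2025}. Pooladian et al.~\cite{PBDALC2023} and Tong et al.~\cite{TFMH2024} rematch each training batch by discrete OT; see \cite{BDN2026} for the limit of large batches.

Chambolle and Hertrich \cite{CH2026} keep the batch size fixed and prove two theorems. The first \cite[Thm 11]{CH2026} describes the limit points of reflow with minibatch OT. The second \cite[Thm 16]{CH2026} combines both modifications and yields optimality without any smoothness assumption. Its proof constructs bi-Lipschitz maps between all pairs of intermediate times and carries an integrability condition along them by a Jacobian formula. This gives a Sobolev potential at almost every time. The potentials are then linked by a Hopf--Lax formula, Brenier's theorem is applied between interior times, and a limit recovers the endpoints. We are not aware of another proof.

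\paragraph{Outline and Contributions.} Our aim is to prove these two theorems more simply. No result of \cite{CH2026} is used.
\smallskip

Section~\ref{sec:minibatch} derives the first theorem by testing the iterates against one bounded continuous function.
\smallskip

Section~\ref{sec:gradient} contains the main contribution, a three-step proof of the optimality theorem under weaker assumptions. All of its objects live at one time $t$, and it can be read independently of Section~\ref{sec:minibatch}. It needs no Jacobian determinants, no Hopf--Lax formula, no limit in time and no theorem from OT.
\smallskip

Section~\ref{sec:example} shows that the extension to connected supports suggested in \cite[Rem 17]{CH2026} does not hold, and Section~\ref{sec:conclusions} concludes. The appendix treats further properties of limit points, which are not needed for either theorem.

\section{Reflow with Minibatch OT}\label{sec:minibatch}

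We recall the iteration of \cite{CH2026} and compute how much cost each of its two steps removes. The description of the limit points follows by summation.

\subsection{The Two Steps}

Fix $N\geq2$. A coupling is \emph{$N$-cyclically monotone} if the continuous, non-negative function
\[
\Delta\big((x_i,y_i)_{i=1}^N\big)=\frac1N\sum_{i=1}^N\|x_i-y_i\|^2-\min_{\tau}\frac1N\sum_{i=1}^N\|x_i-y_{\tau(i)}\|^2
\]
vanishes whenever all $(x_i,y_i)$ lie in its support. Here $\tau$ runs over the permutations of $\{1,\dots,N\}$. Taking a transposition for $\tau$ shows that such a coupling is \emph{monotone}, that is, $\langle x-x',y-y'\rangle\geq0$ for any two points $(x,y),(x',y')$ of its support.

For the minibatch step, draw $(x_i,y_i)_{i=1}^N$ from $\gamma^{\otimes N}$ and select a minimizing permutation $\sigma$ by a fixed Borel rule. Then $\mathcal F_N(\gamma)$ is the law of $(x_I,y_{\sigma(I)})$, where $I$ is an independent uniform index. Since $\sigma$ only reorders the batch, $\mathcal F_N(\gamma)\in\Gamma(\mu_0,\mu_1)$.

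For the reflow step, let $v$ minimize \eqref{eq:loss}. Let $\Lambda$ be any probability measure on absolutely continuous curves $\lambda\colon[0,1]\to\R^d$ under which $\lambda(t)$ has law $\mu_t$ for every $t$ and, almost surely, $\dot\lambda(t)=v_t(\lambda(t))$ for a.e.~$t$. The set $\mathcal R(\gamma)\subset\Gamma(\mu_0,\mu_1)$ consists of the resulting laws of $(\lambda(0),\lambda(1))$. The set $\mathcal R_p(\gamma)$ is defined in the same way, except that \eqref{eq:loss} is minimized subject to $w_t\in\tT_{\mu_t}$ for a.e.~$t$. Here $\tT_{\mu_t}$ is the closure of $\{\nabla\varphi:\varphi\in C_c^\infty(\R^d)\}$ in $L^2(\mu_t)$.

Starting from any $\gamma_0\in\Gamma(\mu_0,\mu_1)$, we consider sequences with
\begin{equation}\label{eq:iteration}
\gamma_n^{(N)}=\mathcal F_N(\gamma_n),\qquad \gamma_{n+1}\in\mathcal R(\gamma_n^{(N)})\cup\mathcal R_p(\gamma_n^{(N)}).
\end{equation}
This covers both algorithms of \cite{CH2026}. The next identities are known, see \cite{L2022,CH2026}.

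\begin{lemma}\label{lem:descent}
Let $\tilde\gamma\in\mathcal R(\gamma)\cup\mathcal R_p(\gamma)$ be generated by $v$ and $\Lambda$, and set $b_\lambda(t)=\lambda(t)-e_t(\lambda(0),\lambda(1))$. Then
\begin{align}
C(\gamma)-C(\mathcal F_N(\gamma))&=\int\Delta\dd\gamma^{\otimes N},\label{eq:gain1}\\
C(\gamma)-C(\tilde\gamma)&=\mathcal L(v|\gamma)+\int\!\int_0^1\|\dot b_\lambda\|^2\dd t\dd\Lambda.\label{eq:gain2}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{eq:gain1} restates the definition of $\mathcal F_N$. With or without the constraint, $v$ solves a least squares problem over a linear space. So Pythagoras' theorem gives
\[
C(\gamma)-\mathcal L(v|\gamma)=\int_0^1\!\int\|v_t\|^2\dd\mu_t\dd t=\int\!\int_0^1\|\dot\lambda\|^2\dd t\dd\Lambda.
\]
Now insert $\dot\lambda=\lambda(1)-\lambda(0)+\dot b_\lambda$ and use $\int_0^1\dot b_\lambda\dd t=0$.
\end{proof}

\subsection{Limit Points}

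Limit points refer to weak convergence, for which $\Gamma(\mu_0,\mu_1)$ is compact. If $\psi$ is continuous and $|\psi|\leq q:=c(1+\|x\|^2+\|y\|^2)$, then $\gamma\mapsto\int\psi\dd\gamma$ is continuous on $\Gamma(\mu_0,\mu_1)$. Indeed, the integrals of $q\pm\psi\geq0$ are lower semicontinuous and the integral of $q$ is constant.

\begin{theorem}[{\cite[Thm 11]{CH2026}}]\label{thm:limit}
Let $\gamma$ and $\gamma^{(N)}$ be limit points of the sequences $(\gamma_n)_n$ and $(\gamma_n^{(N)})_n$ in \eqref{eq:iteration}. Then $\gamma$ is $N$-cyclically monotone and $C(\gamma)=C(\gamma^{(N)})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:descent}, $C(\gamma_n)\geq C(\gamma_n^{(N)})\geq C(\gamma_{n+1})\geq0$. Both sequences of costs thus have the same limit, which equals $C(\gamma)$ and $C(\gamma^{(N)})$ by continuity. If $\gamma_{n_k}\wto\gamma$, then $\gamma_{n_k}^{\otimes N}\wto\gamma^{\otimes N}$, and \eqref{eq:gain1} gives
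\[
\int\min(\Delta,1)\dd\gamma^{\otimes N}\leq\lim_{k\to\infty}\big(C(\gamma_{n_k})-C(\gamma_{n_k}^{(N)})\big)=0.
\]
Being continuous and non-negative, $\Delta$ vanishes on $\supp\gamma^{\otimes N}=(\supp\gamma)^N$.
\end{proof}

The next proposition contains the complements to this theorem given in \cite[Cor 12, Prop 13]{CH2026}. It is proved in Appendix~\ref{app:limits}. A coupling is \emph{straight} if its velocity has zero loss. It is \emph{rectifiable} if, for a suitable representative of the velocity, $\dot\lambda=v_t(\lambda)$ has exactly one solution for $\mu_0$-a.e.\ initial point.

\begin{proposition}\label{prop:limits}
The sequences in \eqref{eq:iteration} have the following properties.
\begin{itemize}
\item[(i)] The Wasserstein distance fulfills $W_2^2(\gamma_n^{(N)},\gamma_{n+1})\leq12\,\big(C(\gamma_n^{(N)})-C(\gamma_{n+1})\big)\to0$. In particular, both sequences have the same limit points.
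\item[(ii)] If $\mu_0,\mu_1$ are absolutely continuous and $\gamma_{n_k}\wto\gamma$, then $\gamma_{n_k+l}\wto\gamma$ and $\gamma^{(N)}_{n_k+l}\wto\gamma$ for every integer $l\geq0$.
\item[(iii)] Every limit point is straight. It is rectifiable if $\mu_0$ is absolutely continuous.
\end{itemize}
\end{proposition}

\section{Optimality under the Gradient Constraint}\label{sec:gradient}

We first prove the optimality theorem, which applies to fixed points of the iteration. Afterwards, we reuse its proof for the iterates.

\subsection{Fixed Points}

\begin{theorem}\label{thm:optimal}
Let $\gamma\in\Gamma(\mu_0,\mu_1)$ be monotone and assume the following.
\begin{itemize}
\item[(A)] For some $s\in[0,1]$, there are $\varphi_k\in C_c^\infty(\R^d)$ with $\int\|\nabla\varphi_k(e_s(x,y))-(y-x)\|^2\dd\gamma\to0$.
\item[(B)] For some $t\in(0,1)$, the measure $\mu_t$ has a density $\rho$ with $1/\rho\in L^1_\loc(U)$, where $U\subset\R^d$ is an open set whose complement is Lebesgue-null.
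\end{itemize}
Then $\gamma$ is optimal.
\end{theorem}

This contains \cite[Thm 16]{CH2026}. There, $\gamma$ is $N$-cyclically monotone, $\mu_0,\mu_1\in L^\infty(\R^d)$, condition (B) holds with $U=\R^d$, and $\min_{w_t\in\tT_{\mu_t}}\mathcal L(w|\gamma)=0$. By the definition of $\tT_{\mu_s}$, the last assumption gives (A) for almost every $s$.

\begin{proof}
The time $t$ from (B) is fixed throughout. Since $\rho>0$ a.e., we have $\supp\mu_t=\R^d$.
\smallskip

\textbf{Step 1: The endpoints are Lipschitz functions of the position at time $t$.}
Let $(x,y),(x',y')\in\supp\gamma$ and put $z=e_t(x,y)$, $z'=e_t(x',y')$. Monotonicity gives
\begin{equation}\label{eq:minty}
\langle x-x',z-z'\rangle\geq(1-t)\|x-x'\|^2,\qquad \langle y-y',z-z'\rangle\geq t\|y-y'\|^2.
\end{equation}
Hence $x=X(z)$ and $y=Y(z)$ for monotone Lipschitz maps $X,Y$ on $e_t(\supp\gamma)$. This set is dense because $\supp\mu_t=\R^d$. So $X$ and $Y$ extend by continuity to monotone Lipschitz maps on $\R^d$ with $(1-t)X+tY=\Id$. We set $V=Y-X$.
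\smallskip

\textbf{Step 2: $V$ is a gradient.}
The map $Z=\Id+(s-t)V$ fulfills $Z\circ e_t=e_s$ on $\supp\gamma$. Thus (A) states that
\[
r_k:=(\nabla\varphi_k)\circ Z-V\longrightarrow0\quad\text{in }L^2(\mu_t).
\]
For every compact $K\subset U$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\int_K\|r_k\|\dd z\leq\Big(\int_K\frac{\dd z}{\rho}\Big)^{1/2}\|r_k\|_{L^2(\mu_t)}\longrightarrow0.
\end{equation}
Consider the locally Lipschitz functions $h_k=\varphi_k\circ Z-\frac{s-t}{2}\|V\|^2$. Wherever $V$ is differentiable, and hence almost everywhere, the chain rule gives
\begin{equation}\label{eq:chain}
\nabla h_k=DZ^\tT(V+r_k)-(s-t)DV^\tT V=V+DZ^\tT r_k.
\end{equation}
As $DZ$ is bounded, $\nabla h_k\to V$ in $L^1_\loc(U)$. Therefore $\partial_iV_j=\partial_jV_i$ as distributions on $U$. Since $V$ is Lipschitz on $\R^d$ and $U$ has full measure, the same holds on $\R^d$. Poincar\'e's lemma, applied to mollifications of $V$, provides $h\in C^1(\R^d)$ with $\nabla h=V$.
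\smallskip

\textbf{Step 3: Fenchel--Young.}
Define $f=\frac12\|\cdot\|^2-th$ and $g=\frac12\|\cdot\|^2+(1-t)h$, so that
\[
\nabla f=X,\qquad\nabla g=Y,\qquad(1-t)f+tg=\tfrac12\|\cdot\|^2.
\]
Both functions are convex, because their gradients are monotone. Let $f^*,g^*$ be their convex conjugates. For \emph{arbitrary} $x,y\in\R^d$ and $z=e_t(x,y)$, we have
\begin{equation}\label{eq:young}
(1-t)f^*(x)+tg^*(y)\geq(1-t)\big(\langle x,z\rangle-f(z)\big)+t\big(\langle y,z\rangle-g(z)\big)=\tfrac12\|z\|^2.
\end{equation}
On $\supp\gamma$ equality holds, since there $x=\nabla f(z)$ and $y=\nabla g(z)$. The function $f^*(X(z))=\langle X(z),z\rangle-f(z)$ grows at most quadratically and $\mu_0=X_\#\mu_t$, so $f^*\in L^1(\mu_0)$. Likewise $g^*\in L^1(\mu_1)$. Integrating \eqref{eq:young} against any $\gamma'\in\Gamma(\mu_0,\mu_1)$ and against $\gamma$, we get
\[
\frac12\int\|e_t\|^2\dd\gamma'\leq(1-t)\int f^*\dd\mu_0+t\int g^*\dd\mu_1=\frac12\int\|e_t\|^2\dd\gamma.
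\]
Since $\|e_t(x,y)\|^2=(1-t)\|x\|^2+t\|y\|^2-t(1-t)\|x-y\|^2$, this means $C(\gamma')\geq C(\gamma)$.
\end{proof}

\begin{remark}
The ingredients are classical. Step 1 is Minty's parametrization \cite{Minty1962}, and both its Lipschitz bound and the estimate \eqref{eq:CS} also occur in \cite{CH2026}. The correction term in $h_k$ is the action along a characteristic of the Hamilton--Jacobi equation. Step 3 is in essence Moreau's characterization of proximal maps \cite[Cor 10.c]{Moreau1965}, written like the optimality condition for Wasserstein barycenters in \cite{AC2011}. The saving over \cite{CH2026} comes from how they are combined. Identity \eqref{eq:chain} brings the test functions from time $s$ to time $t$, so the density never has to be moved. Then \eqref{eq:young} reaches both endpoints directly from time $t$.
\end{remark}

In particular, a fixed point $\gamma\in\mathcal R_p(\mathcal F_N(\gamma))$ is optimal as soon as it fulfills (B). Indeed, the constant sequence $\gamma_n=\gamma$ obeys \eqref{eq:iteration}. By Theorem~\ref{thm:limit}, $\gamma$ is monotone and $C(\mathcal F_N(\gamma))=C(\gamma)$. Proposition~\ref{prop:limits}(i) then gives $\mathcal F_N(\gamma)=\gamma$, and \eqref{eq:gain2} shows that the constrained loss is zero.

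\subsection{Limits of the Iterates}

The estimate \eqref{eq:CS} still works if the density varies with $k$. This gives a criterion in terms of the measures $\nu_{t,n}=(e_t)_\#\gamma_n^{(N)}$, on which the velocities are trained.

\begin{corollary}\label{cor:iterates}
Let \eqref{eq:iteration} hold with $\mathcal R_p$ in every step. Then there is a null set $E\subset(0,1)$ with the following property. Suppose that for some $t\in(0,1)\setminus E$, some open set $U$ with null complement and some subsequence, the measures $\nu_{t,n_k}$ have densities $\rho_k$ with $\sup_k\int_B\rho_k^{-1}\dd z<\infty$ for every closed ball $B\subset U$. Then all limit points of $(\gamma_n)_n$ are optimal.
\end{corollary}
\begin{proof}
By \eqref{eq:gain2}, the constrained losses of the couplings $\gamma_n^{(N)}$ are summable. For $t$ outside a null set $E$, the inner integrals in \eqref{eq:loss} are therefore summable too, and there are $\varphi_n\in C_c^\infty(\R^d)$ with
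\begin{equation}\label{eq:train}
\int\|\nabla\varphi_n\circ e_t-(y-x)\|^2\dd\gamma_n^{(N)}\longrightarrow0.
\end{equation}
After a further extraction, $\gamma_{n_k}^{(N)}\wto\gamma$, where $\gamma$ is monotone by Proposition~\ref{prop:limits}(i) and Theorem~\ref{thm:limit}. For closed balls $B\subset U$, Cauchy--Schwarz gives $|B|^2\leq\nu_{t,n_k}(B)\int_B\rho_k^{-1}\dd z$. Hence $\mu_t(B)\geq\limsup_k\nu_{t,n_k}(B)>0$. So $\mu_t$ has full support, and Step 1 provides $V$.

The function $\|V\circ e_t-(y-x)\|^2$ is continuous, grows at most quadratically and vanishes on $\supp\gamma$. Its integral against $\gamma^{(N)}_{n_k}$ thus tends to zero. Together with \eqref{eq:train}, this gives $\|\nabla\varphi_{n_k}-V\|_{L^2(\nu_{t,n_k})}\to0$. As in \eqref{eq:CS}, we get $\nabla\varphi_{n_k}\to V$ in $L^1_\loc(U)$. The end of Step 2 and Step 3 show that $\gamma$ is optimal. By Theorem~\ref{thm:limit}, every limit point of $(\gamma_n)_n$ has the same cost as $\gamma$.
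\end{proof}

This is a variant of \cite[Cor 18]{CH2026} and does not contain it. We ask only for boundedness of the reciprocal densities, rather than weak convergence in $L^1_\loc$. On the other hand, we impose the condition on $\gamma_n^{(N)}$ instead of $\gamma_n$ and exclude a null set of times.

\section{Example with Connected Support}\label{sec:example}

Inequality \eqref{eq:young} evaluates $f$ and $g$ at $e_t(x,y)$ for pairs which $\gamma$ does not match, and this is why we need them on the whole space. According to \cite[Rem 17]{CH2026}, it would suffice that $A=\{\rho>0\}$ is open and connected with $1/\rho\in L^1_\loc(A)$. The following example shows that this is not the case. It does not affect \cite[Thm 16]{CH2026} itself. Examples with disconnected support are given in \cite{HCD2025,CH2026}.

\begin{proposition}
For $d=2$ and every $N\geq2$, there is a non-optimal, $N$-cyclically monotone coupling with marginals in $L^\infty(\R^2)$ such that $\min_{w_t\in\tT_{\mu_t}}\mathcal L(w|\gamma)=0$ and $\mu_{1/2}$ is uniform on a connected open set.
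\end{proposition}
\begin{proof}
Let $\kappa=\frac1{4N}$, let $z^\perp$ be the rotation of $z$ by $\pi/2$, and put
\[
V(z)=\kappa\frac{z^\perp}{\|z\|^2},\qquad Z_s=\Id+\big(s-\tfrac12\big)V.
\]
For $\delta\in[0,\pi)$, let $A_\delta=\{1<\|z\|<2,\ \delta<\theta(z)<2\pi-\delta\}$, where $\theta$ is the polar angle. Let $\gamma^\delta$ be the image of the uniform distribution on $A_\delta$ under $(Z_0,Z_1)$. Then $\mu_{1/2}$ is uniform on $A_\delta$. We have $\|V(z)-V(z')\|=\kappa\|z-z'\|/(\|z\|\|z'\|)$. So each $Z_s$, $s\in[0,1]$, is a bi-Lipschitz diffeomorphism from $\{\|z\|>\frac12\}$ onto its image, and the marginals have bounded densities.

\emph{Monotonicity.} Take $z_1,\dots,z_m\in\overline{A_\delta}$ with $m\leq N$ and $z_{m+1}=z_1$. Write $x_i=Z_0(z_i)$, $y_i=Z_1(z_i)$ and $a_i=\|z_i-z_{i+1}\|$. Since $V$ is $\kappa$-Lipschitz on $\overline{A_\delta}$ and $\|z_i-z_1\|\leq\sum_ja_j$, we get
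\begin{align*}
\sum_i\langle x_i,y_i-y_{i+1}\rangle&=\sum_i\langle x_i-x_1,y_i-y_{i+1}\rangle\\
&\geq\sum_i\langle z_i-z_1,z_i-z_{i+1}\rangle-2\kappa\Big(\sum_ia_i\Big)^2\geq\Big(\frac12-2\kappa N\Big)\sum_ia_i^2=0.
\end{align*}
Splitting a permutation into cycles shows that $\gamma^\delta$ is $N$-cyclically monotone.

\emph{Zero loss.} For $\delta>0$, we have $V=\kappa\nabla\theta$ near $\overline{A_\delta}$. By the chain rule, the function $\big(\kappa\theta+\frac12(s-\frac12)\|V\|^2\big)\circ Z_s^{-1}$ has gradient $V\circ Z_s^{-1}$ near the compact set $\supp\mu_s$. A cutoff shows that $w_s=V\circ Z_s^{-1}$ belongs to $\tT_{\mu_s}$, and $\mathcal L(w|\gamma^\delta)=0$.

\emph{Non-optimality.} The maps $Z_0,Z_1$ commute with rotations and $\|Z_0\|=\|Z_1\|$, so the two marginals of $\gamma^0$ are equal. The $W_2$-distance between the marginals of $\gamma^\delta$ therefore tends to zero as $\delta\to0$. Since $C(\gamma^\delta)\geq\kappa^2/4$, the coupling $\gamma^\delta$ is not optimal for small $\delta>0$.
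\end{proof}

\section{Conclusions}\label{sec:conclusions}

Both theorems of \cite{CH2026} admit elementary proofs. The descent of the cost makes limit points monotone, and a monotone coupling is described by one Lipschitz field at one intermediate time. Once this field is a gradient on $\R^d$, its potential yields a certificate of optimality.

\paragraph{Open Questions and Limitations.} Like \cite{CH2026}, we assume that the loss is minimized exactly. Condition (B) tolerates singularities on a closed null set, but it still refers to the unknown coupling. We do not know which assumptions on $\mu_0$, $\mu_1$ and $N$ guarantee it. We also leave open whether the iteration \eqref{eq:iteration} can have several limit points.

\appendix

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

\textbf{Part (i).} We put the comparison made in \cite[App.~C.1]{CH2026} into quantitative form. Let $\gamma,\tilde\gamma,v,\Lambda$ be as in Lemma~\ref{lem:descent}. Let $\pi_t$ be the image of $\mu_t$ under $z\mapsto(z-tv_t(z),\,z+(1-t)v_t(z))$. Inserting $z=e_t(x,y)$ couples $\pi_t$ with $\gamma$ and gives
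\[
W_2^2(\gamma,\pi_t)\leq\int\|v_t\circ e_t-(y-x)\|^2\dd\gamma.
\]
Inserting $z=\lambda(t)$ couples $\pi_t$ with $\tilde\gamma$ and gives, for a.e.~$t$,
\[
W_2^2(\pi_t,\tilde\gamma)\leq\int\|b_\lambda-t\dot b_\lambda\|^2+\|b_\lambda+(1-t)\dot b_\lambda\|^2\dd\Lambda\leq\int4\|b_\lambda\|^2+2\|\dot b_\lambda\|^2\dd\Lambda,
\]
with $b_\lambda,\dot b_\lambda$ evaluated at $t$. Since $b_\lambda(0)=0$, we have $\int_0^1\|b_\lambda\|^2\dd t\leq\int_0^1\|\dot b_\lambda\|^2\dd t$. The triangle inequality, integration in $t$ and \eqref{eq:gain2} now yield
\[
W_2^2(\gamma,\tilde\gamma)\leq2\mathcal L(v|\gamma)+12\int\!\int_0^1\|\dot b_\lambda\|^2\dd t\dd\Lambda\leq12\big(C(\gamma)-C(\tilde\gamma)\big).
\]

\textbf{Part (ii).} The rematched pair $(x_i,y_{\sigma(i)})$ is one of the pairs $(x_i,y_j)$. Such a pair has law $\gamma_n$ if $j=i$, and law $\mu_0\otimes\mu_1$ otherwise. A union bound gives the inequality of measures
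\[
\gamma_n^{(N)}\leq\gamma_n+(N-1)\,\mu_0\otimes\mu_1.
\]
Hence every limit point $\gamma'$ of $(\gamma_{n_k}^{(N)})_k$ fulfills $\gamma'\leq\gamma+(N-1)\,\mu_0\otimes\mu_1$. By (i) and Theorem~\ref{thm:limit}, $\gamma'$ is monotone. For a fixed $a\in\R^d\setminus\{0\}$, its support therefore meets each line of direction $(a,-a)$ at most once. By Fubini's theorem, the support is Lebesgue-null and thus $\mu_0\otimes\mu_1$-null. It follows that $\gamma'\leq\gamma$, and so $\gamma'=\gamma$ because both have mass one. This proves $\gamma_{n_k}^{(N)}\wto\gamma$. Part (i) gives $\gamma_{n_k+1}\wto\gamma$, and we conclude by induction on $l$.
\smallskip

\textbf{Part (iii).} This is essentially the argument of \cite[Prop 10]{CH2026}, included for completeness. We use two classical facts about a maximal monotone set $G\subset\R^d\times\R^d$. First, $e_t(G)=\R^d$ for $t\in(0,1)$ \cite{Minty1962}. Second, for Lebesgue-a.e.~$x$ there is at most one $y$ with $(x,y)\in G$ \cite{AA1999}.

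A limit point $\gamma$ is monotone, so we can choose such a $G\supset\supp\gamma$. The inequalities \eqref{eq:minty} hold on $G$. Hence $v_t(e_t(x,y))=y-x$, $(x,y)\in G$, defines a $\frac1{t(1-t)}$-Lipschitz field on $\R^d$. It is continuous in $t\in(0,1)$, because $v_{t'}(z+(t'-t)v_t(z))=v_t(z)$. Its loss is zero, so $\gamma$ is straight.

The segments $t\mapsto e_t(x,y)$ with $(x,y)\in G$ solve $\dot\lambda=v_t(\lambda)$ and cover $(0,1)\times\R^d$. By uniqueness for locally Lipschitz fields, there are no other solutions. The solutions starting at $x$ thus correspond to the points $y$ with $(x,y)\in G$. If $\mu_0$ is absolutely continuous, there is exactly one such $y$ for $\mu_0$-a.e.~$x$. \qed

\end{document}
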